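\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ulam}{\underline{\lambda}}
\newcommand{\ut}{\underline{t}}

\begin{document}

\title[Self-similar measures with common fixed points]{A short proof of the dimension formula for self-similar measures with common fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorems of B\'ar\'any and Verma on the Hausdorff dimension of self-similar measures and sets on the line whose generating maps may share fixed points. We use no separation estimate, no transversality and no inverse theorem for entropy. The only input from the theory of self-similar measures is exact dimensionality. The main step is a simplified proof of the random walk entropy formula of OpenAI and of Kittle and Kogler.
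\end{abstract}

\maketitle

\section{Introduction and Statements}

Let $I$ be a set of $L$ symbols, and let $\mathcal{I}=\{f_\alpha(x)=\lambda_\alpha x+c_\alpha\}_{\alpha\in I}$, where $0<\lambda_\alpha<1$, be a \emph{self-similar iterated function system (IFS)} on $\R$. By Hutchinson \cite{Hut}, it has a unique \emph{attractor}, that is, a non-empty compact set $A=\bigcup_\alpha f_\alpha(A)$. Each probability vector $\bp=(p_\alpha)_{\alpha\in I}$ determines a unique \emph{self-similar measure}, that is, a probability measure $\mu=\sum_\alpha p_\alpha\,\mu\circ f_\alpha^{-1}$ on $A$. Feng and Hu \cite[Theorem~2.8]{FH} showed that $\mu$ is \emph{exact dimensional}: as $r\to0$, the ratio $\log\mu(B(x,r))/\log r$ converges for $\mu$-almost every $x$ to a constant, the Hausdorff dimension $\dim_H(\mu)$.

All logarithms are to base $2$. The \emph{entropy}, the \emph{Lyapunov exponent} and the \emph{random walk entropy} are
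\[
h_{\bp}=-\sum_{\alpha}p_\alpha\log p_\alpha,\qquad
\chi(\bp)=-\sum_\alpha p_\alpha\log\lambda_\alpha,\qquad
h_{RW}(\mu)=\lim_{n\to\infty}\frac{H_n}{n}.
\]
Here $H_n$ is the Shannon entropy of the random map $f_{\omega_1}\circ\dots\circ f_{\omega_n}$, where the $\omega_k$ are independent with law $\bp$. The limit exists by subadditivity. For exponentially separated systems, the next formula follows from Hochman's work \cite{Hoc}, see \cite[Theorem~3.5]{BV}. The general case was settled in 2026.

\begin{theorem}[OpenAI \cite{OAI}, Kittle and Kogler \cite{KK}]\label{thm:rw}
Every self-similar measure $\mu$ as above satisfies
\[
\dim_H(\mu)=\min\left\{1,\frac{h_{RW}(\mu)}{\chi(\bp)}\right\}.
\]
\end{theorem}

We are concerned with systems in which several maps have the same fixed point. Let $N\geq2$ and $n_1,\dots,n_N\geq1$, let $I=\{(i,j):1\le i\le N,\ 1\le j\le n_i\}$, so that $L=n_1+\dots+n_N$, and for $\ulam\in(0,1)^L$ and $\ut\in\R^N$ put
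\begin{equation}\label{eq:IFS}
\mathcal{S}_{\ulam,\ut}=\{f_{i,j}(x)=\lambda_{i,j}x+t_i(1-\lambda_{i,j})\}_{(i,j)\in I}.
\end{equation}
Write $A_{\ulam,\ut}$ for its attractor and $\mu^{\bp}_{\ulam,\ut}$ for its self-similar measures. Maps with the same fixed point commute, so different words can give the same map whatever the parameters are. The case of three maps was treated, for almost every parameter in certain regions, by B\'ar\'any \cite{Bar} and by B\'ar\'any and Szv\'ak \cite{BS}. The general result, which we reprove, is the following.

\begin{theorem}[B\'ar\'any and Verma {\cite[Theorem~1.3]{BV}}]\label{thm:main}
There is a set $\mathbf{E}\subset(0,1)^L$ with $\dim_H\mathbf{E}\le L-1$, and for each $\ulam\in(0,1)^L\setminus\mathbf{E}$ a set $\mathbf{F}\subset\R^N$ with $\dim_H\mathbf{F}\le N-1$, such that
\[
\dim_H(\mu^{\bp}_{\ulam,\ut})=\min\left\{1,\frac{h_{\bp}+\Phi(\bp)}{\chi(\bp)}\right\}
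\]
for all $\ut\in\R^N\setminus\mathbf{F}$ and all probability vectors $\bp$. Here, with $P_i=\sum_{j}p_{i,j}$,
\begin{equation}\label{eq:Phi}
\Phi(\bp)=\sum_{(i,j)\in I}\sum_{k=0}^\infty\sum_{q=0}^k\binom kq p_{i,j}^{q+1}(P_i-p_{i,j})^{k-q}(1-P_i)\log\frac{q+1}{k+1}.
\end{equation}
\end{theorem}

Zero weights are allowed, but it is understood that $P_i<1$ for every $i$. This is implicit in \cite{BV} as well: if some $P_i=1$, then the measure is a point mass while $\Phi(\bp)=0$.

\begin{theorem}[B\'ar\'any and Verma {\cite[Theorem~1.4]{BV}}]\label{thm:set}
With the same exceptional sets, $\dim_H(A_{\ulam,\ut})=\min\{1,s_0\}$ whenever $\ulam\notin\mathbf{E}$ and $\ut\notin\mathbf{F}$, where $s_0>0$ is determined by
\begin{equation}\label{eq:s0}
\sum_{i=1}^N\prod_{j=1}^{n_i}(1-\lambda_{i,j}^{s_0})=N-1.
\end{equation}
\end{theorem}

Both theorems follow quickly from Theorem~\ref{thm:rw}, but quoting that theorem would only move the difficulty elsewhere. We therefore prove it in full in Section~\ref{sec:rw}, by a simplification of the arguments of \cite{OAI,KK}.

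\section{Applications and discussion}

\subsection{Explicit parameters}
We will prove Theorems~\ref{thm:main} and~\ref{thm:set} with
\begin{equation}\label{eq:EF}
\begin{aligned}
\mathbf{E}&=\{\ulam:\text{the }\lambda_{i,j}\text{ are algebraically dependent over }\Q\},\\
\mathbf{F}&=\{\ut:\text{the }t_i\text{ are linearly dependent over the field }\Q(\ulam)\}.
\end{aligned}
\end{equation}
The first set is a countable union of zero sets of non-zero polynomials, and the second is a countable union of hyperplanes. Hence $\dim_H\mathbf{E}\le L-1$ and $\dim_H\mathbf{F}\le N-1$. If $N=2$, then all choices of $t_1\ne t_2$ give affinely conjugate systems, so only the condition on $\ulam$ matters. For example, by the Lindemann--Weierstrass theorem both formulas hold for $\{e^{-\sqrt2}x,\ e^{-\sqrt3}x,\ e^{-\sqrt5}x+1\}$.

\subsection{Outline of the argument}
Let $X$ have law $\mu$, and suppose that $\dim_H(\mu)<1$. We study the entropy that $X$ gains when an independent variable $Y$ is added to it. A fair two-point variable gives a definite gain at the scale of its gap (Lemma~\ref{lem:pair}). If the entropy of $Y$ below scale $1$ is much larger than the entropy per summand of a sum of copies of $Y$, then $Y$ contains many such pairs, and the total gain over small scales is large (Proposition~\ref{prop:sum}). On the other hand, if $Y$ is the rescaled translation part of a long random composition of the maps, then self-similarity forces the total gain to be sublinear in the length of the composition. These two facts give Theorem~\ref{thm:rw}. In Section~\ref{sec:cfs} we identify the coincidences among the compositions of \eqref{eq:IFS} and compute $h_{RW}$. Section~\ref{sec:set} treats the attractor.

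\subsection{Relation to earlier proofs}
The proof in \cite{BV} establishes a form of exponential separation through several transversality arguments, and then applies Hochman's theorem. We neither use nor reprove that separation statement. The computation in Proposition~\ref{prop:entropy} is that of \cite[Theorem~5.1]{BV}, in probabilistic notation. For the attractor, a geometric series replaces the graph-directed systems of \cite{BV}.

The strategy of Section~\ref{sec:rw} comes from \cite{OAI}: two-point gains, sums of independent copies, and conditioning on the contraction ratios of segments. The last device goes back to \cite{GSSY}. The averaged entropy and the use of two-point measures are taken from Varj\'u \cite{Var}, who attributes the former to Z.~Wang. The subadditivity in Lemma~\ref{lem:gain} is the inequality of Kaimanovich--Vershik and Madiman, see \cite[Section~2]{Var}. Lemma~\ref{lem:uniform} is a superadditivity argument in the manner of Peres and Solomyak \cite{PS}, and Lemmas~\ref{lem:uniform} and~\ref{lem:pair} together correspond to \cite[Lemmas~2.3 and~2.4]{OAI}. Proposition~\ref{prop:sum} is a variant of \cite[Lemma~3.2]{OAI} and \cite[Theorem~1.3]{KK}. Lemma~\ref{lem:cut} is essentially \cite[Lemma~2.2]{KK}. We prove it using the observation in \cite{OAI} that a large deviation can be hidden from the sum only by a second one.

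There are two main simplifications. First, the estimate \eqref{eq:total} bounds the gain over \emph{all} small scales at once, for a single word length. This short computation replaces the construction of successive word lengths and disjoint bands of scales in \cite[Section~5]{OAI}. It also replaces both Hochman's theorem and the variance summation method in \cite[Section~3]{KK}. Second, Proposition~\ref{prop:sum} is proved by superposing independently shifted grids. This removes the recursively perturbed partitions of \cite{OAI}, and the Poisson process, its differentiation formula and the variance energy of \cite{KK}. Kittle and Kogler also list supplementary manuscripts, among them a 16-page proof of Theorem~\ref{thm:rw} with a different ending. We have not seen these, and our comparison is with the two papers themselves.

\section{Preliminaries}

\subsection{Symbolic space}
Let $\Sigma_n=I^n$. For a word $u=u_1\dots u_n\in\Sigma_n$, write $f_u=f_{u_1}\circ\dots\circ f_{u_n}$, $\lambda_u=\lambda_{u_1}\cdots\lambda_{u_n}$ and $p_u=p_{u_1}\cdots p_{u_n}$. The empty word gives the identity map. A \emph{random word} has independent letters with law $\bp$. Throughout, $X$ has law $\mu$ and is independent of all other variables. Thus $f_\omega(X)$ has law $\mu$ if $\omega$ is a random word of any fixed length. We abbreviate $d=\dim_H(\mu)$ and $\chi=\chi(\bp)$.

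\subsection{Entropy at a given scale}
We write $H(\cdot)$ for Shannon entropy, $H_{\rm diff}(\cdot)$ for differential entropy and $\mathrm{I}(\cdot\,;\cdot)$ for mutual information. For a bounded real random variable $Y$ and $r,r'>0$, let
\[
H(Y;r)=\int_0^1H(\lfloor Y/r+x\rfloor)\,dx,\qquad H(Y;r|r')=H(Y;r)-H(Y;r').
\]
For a compactly supported exact dimensional measure, the entropy dimension exists and equals the Hausdorff dimension \cite{You}. Shifting a grid changes the entropy by at most $1$, so this reads
\begin{equation}\label{eq:dim}
\lim_{r\to0}\frac{H(X;r)}{\log(1/r)}=d.
\end{equation}
Let $U$ be an independent uniform variable on $[0,1]$. The following facts are standard, see \cite[Section~2.2]{Var}.

\begin{lemma}\label{lem:basic}
Let $Y$ be bounded, let $r,r'>0$, and let $M\ge1$ be an integer.
\begin{enumerate}
\item[(i)] $H(aY+b;ar)=H(Y;r)$ for $a>0$, $b\in\R$, and $|H(Y;r|r')|\le|\log(r'/r)|+2$.
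\item[(ii)] $H(Y;r)$ and $H(Y;r|Mr)$ are concave in the law of $Y$. They do not decrease when an independent bounded variable is added to $Y$.
\item[(iii)] $H(Y;r)=H_{\rm diff}(Y+rU)-\log r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity in (i) is immediate. If $r\le r'$, then a cell of a grid of mesh $r'$ meets at most $3r'/r$ cells of a grid of mesh $r$, and a cell of the latter meets at most two cells of the former. This gives the inequality.

For (ii), note that $H(Y;r|Mr)$ is the average over $x\in[0,Mr]$ of the conditional entropy of $\lfloor (Y+x)/r\rfloor$ given $\lfloor (Y+x)/(Mr)\rfloor$. Entropy and conditional entropy are concave in the law, and adding an independent variable replaces a law by a mixture of its translates.

Finally, (iii) holds because $Y+rU$ has density $x\mapsto\PP(x-r\le Y<x)/r$.
\end{proof}

For $Y$ taking finitely many values, define the \emph{gain}
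\[
G_Y(r)=H(X+Y;r)-H(X;r),\qquad G_Y(r|r')=G_Y(r)-G_Y(r').
\]
It depends only on the law of $Y$, and it does not change when $Y$ is translated.

\begin{lemma}\label{lem:gain}
Let $Y$ and $W$ be independent and take finitely many values. Then
\[
0\le G_Y(r)\le H(Y;r)\quad\text{and}\quad G_{Y+W}(r)\le G_Y(r)+G_W(r).
\]
For every integer $M\geq 1$, the gain $G_Y(r|Mr)$ is non-negative and concave in the law of $Y$.
\end{lemma}

\begin{proof}
By the data processing inequality,
\[
0\le \mathrm{I}(Y;Y+rU+X+W)\le \mathrm{I}(Y;Y+rU+X)\le \mathrm{I}(Y;Y+rU).
\]
By Lemma~\ref{lem:basic}(iii), the three terms equal $G_{Y+W}(r)-G_W(r)$, $G_Y(r)$ and $H(Y;r)$. The last assertion follows from Lemma~\ref{lem:basic}(ii), since $G_Y(r|Mr)=H(X+Y;r|Mr)-H(X;r|Mr)$.
\end{proof}

\section{Dimension and random walk entropy}\label{sec:rw}

In this section, we prove Theorem~\ref{thm:rw} for an arbitrary system $\mathcal{I}$.

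\subsection{Technical lemmas}
The first lemma says that the upper bound in \eqref{eq:dim} holds, up to a constant, between any two scales of integer ratio.

\begin{lemma}\label{lem:uniform}
There is a constant $C_0$ such that $H(X;r|Mr)\le d\log M+C_0$ for all $r>0$ and all integers $M\ge2$.
\end{lemma}

\begin{proof}
Let $\lambda_{\min}=\min_\alpha\lambda_\alpha$ and $C_0=2\log(1/\lambda_{\min})+4$. Given $0<\rho<1$, iterate the equation defining $\mu$, and stop each word as soon as its ratio is at most $\rho$. This expresses $\mu$ as a convex combination of the laws of variables $f_u(X)$ with $\lambda_{\min}\rho<\lambda_u\le\rho$. By Lemma~\ref{lem:basic}(i) and (ii),
\[
H(X;\rho r|\rho Mr)\ge\min_u H\Big(X;\frac{\rho}{\lambda_u}r\,\Big|\,\frac{\rho}{\lambda_u}Mr\Big)\ge H(X;r|Mr)-C_0.
\]
Summing over $\rho=M^{-1},\dots,M^{-J}$ gives $H(X;M^{-J}r|r)\ge J\,(H(X;r|Mr)-C_0)$. Divide by $J$, let $J\to\infty$ and use \eqref{eq:dim}.
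\end{proof}

\begin{lemma}\label{lem:pair}
Suppose that $d<1$. There is a power of two $K\geq 2$ with the following property. If $Y$ and $Y'$ are jointly defined and have the same finitely supported law, then for all $r>0$,
\[
\PP(r\le|Y-Y'|<2r)\le K\,G_Y(r|Kr).
\]
\end{lemma}

\begin{proof}
Fix an integer $M$ with $(1-d)\log M\ge C_0+4$ and a power of two $K\ge3M^2$. Let $B$ be uniform on $\{0,1\}$, let $S$ be a sum of $M^2$ independent copies of $B$, and let $r\le a<2r$. The values of $aS$ are at least $r$ apart, and each has probability at most $1/M$. Hence $H(aS;r)\ge\log M$. The variance of $aS/(Mr)+U$ is less than $2$. Since the Gaussian maximises differential entropy for a given variance, Lemma~\ref{lem:basic}(iii) gives $H(aS;Mr)\le\frac12\log(4\pi e)<3$. By Lemmas~\ref{lem:gain}, \ref{lem:basic}(ii) and~\ref{lem:uniform},
\begin{align*}
M^2G_{aB}(r)\ge G_{aS}(r)\ge G_{aS}(r|Mr)&\ge H(aS;r|Mr)-H(X;r|Mr)\\
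&\ge(1-d)\log M-3-C_0\ge1.
\end{align*}
Also $G_{aB}(Kr)\le H(aB;Kr)=a/(Kr)<2/K$. Therefore
\begin{equation}\label{eq:two}
G_{aB}(r|Kr)\ge\frac1{M^2}-\frac2K\ge\frac1K\qquad\text{for }r\le a<2r.
\end{equation}
The law of $Y$ is the average of the random measure $\frac12(\delta_Y+\delta_{Y'})$, which is a translate of the law of $aB$ with $a=|Y-Y'|$. The claim follows from \eqref{eq:two} and the concavity and non-negativity in Lemma~\ref{lem:gain}.
\end{proof}

\begin{lemma}\label{lem:cut}
If $V$ and $W$ are independent and take finitely many values, then
\[
\int_\R H(\ind_{\{V\ge a\}}\mid V+W)\,da\le4\,\E|V-\E V|+4\,\E|W-\E W|.
\]
\end{lemma}

\begin{proof}
We may assume that $\E V=\E W=0$. Put $S=V+W$, and for $a>0$ write
\[
\ind_{\{V\ge a\}}=\ind_{\{V\ge a,\ S\ge a/2\}}+\ind_{\{V\ge a,\ S<a/2\}}.
\]
Given $S$, the first summand has conditional entropy at most $\PP(S\ge a/2)$. The second equals $1$ with probability $q\le\PP(V\ge a)\,\PP(W<-a/2)$, and its entropy is at most $q\log(e/q)\le2\sqrt q$. Since $2\sqrt{xy}\le x+y$,
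\[
H(\ind_{\{V\ge a\}}\mid S)\le\PP(S\ge a/2)+\PP(V\ge a)+\PP(W<-a/2).
\]
For $a<0$, the same argument applied to $\ind_{\{V<a\}}$ gives the bound $\PP(S\le a/2)+\PP(V<a)+\PP(W>-a/2)$. So the integral is at most $2\E|S|+\E|V|+2\E|W|\le4\E|V|+4\E|W|$.
\end{proof}

\subsection{Sums of independent copies}
Suppose that $d<1$, and fix $K$ as in Lemma~\ref{lem:pair}. Define the \emph{total gain} of $Y$ by
\[
\Gamma(Y)=\lim_{j\to\infty}G_Y(2^{-j}|K).
\]
By Lemma~\ref{lem:gain}, the sequence is non-decreasing and bounded by $H(Y)$.

\begin{proposition}\label{prop:sum}
Suppose that $d<1$, and let $C_1=16K\log K$. If $Y$ takes finitely many values and $S=Y_1+\dots+Y_m$ is a sum of $m\geq2$ independent copies of $Y$, then
\[
H(Y)\le H(Y;1)+\frac{H(S)}m+C_1m\,\Gamma(Y).
\]
\end{proposition}

\begin{proof}
For $x_0,x_1,\ldots\in[0,1]$, consider the grids $\mathcal{G}_k=2^{-k}(\Z+x_k)$. The points of $\mathcal{G}_0\cup\dots\cup\mathcal{G}_k$ cut $\R$ into intervals, closed on the left and open on the right, of length at most $2^{-k}$. Let $\mathcal{P}_k(y)$ be the interval containing $y$, and put $Q_k=(\mathcal{P}_k(Y_1),\dots,\mathcal{P}_k(Y_m))$. Once $2^{-k}$ is smaller than the gaps between the values of $Y$, the variable $Q_k$ determines $Y_1,\dots,Y_m$. So the chain rule gives
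\begin{equation}\label{eq:chain}
m\big(H(Y)-H(\mathcal{P}_0(Y))\big)=H(Y_1,\dots,Y_m\mid Q_0)\le H(S)+\sum_{k\ge0}H(Q_{k+1}\mid Q_k,S).
\end{equation}
We average this over independent uniform $x_0,x_1,\dots$. The left-hand side becomes $m(H(Y)-H(Y;1))$.

To bound the $k$th term of the sum, fix $x_0,\dots,x_k$. The variable $Q_{k+1}$ is determined by $Q_k$ and the indicators $\ind_{\{Y_i\ge a\}}$ with $1\le i\le m$ and $a\in\mathcal{G}_{k+1}$. By subadditivity of entropy and symmetry in $i$,
\begin{equation}\label{eq:level}
\int_0^1H(Q_{k+1}\mid Q_k,S)\,dx_{k+1}\le m2^{k+1}\int_\R H(\ind_{\{Y_1\ge a\}}\mid Q_k,S)\,da.
\end{equation}
Given $Q_k$, the $Y_i$ are still independent. Apply Lemma~\ref{lem:cut} conditionally on $Q_k$, with $V=Y_1$ and $W=Y_2+\dots+Y_m$. By the triangle inequality and Jensen's inequality, the last integral in \eqref{eq:level} is at most
\[
4m\,\E\big|Y-\E(Y\mid\mathcal{P}_k(Y))\big|\le4m\,\E|Y-Y'|,
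\]
where $Y'$ is a conditionally independent copy of $Y$ given $\mathcal{P}_k(Y)$. Now $Y'$ has the law of $Y$, and $|Y-Y'|<2^{-k}$. Writing $g_j=G_Y(2^{-j}|K2^{-j})$, we get from Lemma~\ref{lem:pair}
\[
\E|Y-Y'|\le\sum_{j>k}2^{1-j}\,\PP(2^{-j}\le|Y-Y'|<2^{1-j})\le K\sum_{j>k}2^{1-j}g_j.
\]
This bound does not depend on the grids. Hence the average of the sum in \eqref{eq:chain} is at most
\[
16Km^2\sum_{k\ge0}\sum_{j>k}2^{k-j}g_j\le16Km^2\sum_{j\ge1}g_j.
\]
Finally, $\Gamma(Y)$ is the sum of the non-negative terms $G_Y(2^{-i}|2^{1-i})$ over the integers $i$ with $2^{1-i}\le K$, and $g_j$ is the sum of those with $j-\log K<i\le j$. Thus $\sum_{j\ge1}g_j\le\Gamma(Y)\log K$. Dividing by $m$ completes the proof.
\end{proof}

\subsection{The entropy formula}

\begin{proof}[Proof of Theorem~\ref{thm:rw}]
Fix integers $\ell,m\ge2$. Let $\omega=w_1\dots w_n$ be a random word made of $n$ segments $w_k\in\Sigma_\ell$, and put
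\[
R=\lambda_\omega,\qquad Y=f_\omega(0)/R,\qquad \rho=2^{-\lceil\chi\ell n\rceil}.
\]
Then $R(X+Y)=f_\omega(X)$ has law $\mu$. By the law of large numbers, $\E|\log(R/\rho)|=o(n)$ as $n\to\infty$.

Conditioning on the map $f_\omega$ and using Lemma~\ref{lem:basic}(i), we obtain
\[
H(X;\rho)\le H_{\ell n}+\sum_{u\in\Sigma_{\ell n}}p_u\,H(X;\rho/\lambda_u)=H_{\ell n}+o(n).
\]
By \eqref{eq:dim}, this gives $d\chi\le h_{RW}(\mu)$. Since also $d\le1$, it remains to show that $h_{RW}(\mu)\le d\chi$ when $d<1$.

Let $T=(\lambda_{w_1},\dots,\lambda_{w_n})$. For each value $\tau$ of $T$, let $R_\tau$ be the corresponding value of $R$, and let $Y_\tau$ have the law of $Y$ given $T=\tau$. Write $\E_\tau$ for the average over $\tau$ with respect to the law of $T$. We apply Proposition~\ref{prop:sum} to each $Y_\tau$ and estimate its four terms.

Each $\lambda_{w_k}$ takes at most $(\ell+1)^L$ values, and $T$ and $Y$ determine $f_\omega$. Hence
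\begin{equation}\label{eq:exact}
\E_\tau H(Y_\tau)\ge H_{\ell n}-nL\log(\ell+1).
\end{equation}
Next, $Y=\sum_{k=1}^nR^{-1}\lambda_{w_1\dots w_{k-1}}f_{w_k}(0)$, and the coefficients of the $f_{w_k}(0)$ depend only on $T$. So a sum $S_\tau$ of $m$ independent copies of $Y_\tau$ is determined once we know, for each $k\le n$ and $w\in\Sigma_\ell$, how many of the copies have $w$ as their $k$th segment. Thus
\begin{equation}\label{eq:sum}
H(S_\tau)\le nL^\ell\log(m+1).
\end{equation}

For every $r>0$, Lemma~\ref{lem:basic}(i) gives
\[
\big|H(X+Y_\tau;r)-H(R_\tau(X+Y_\tau);\rho r)\big|\le|\log(R_\tau/\rho)|+2.
\]
The right-hand side does not depend on $r$, and its average is $o(n)$. The laws of the variables $R_\tau(X+Y_\tau)$ average to $\mu$. Therefore Lemma~\ref{lem:basic}(ii) yields
\begin{equation}\label{eq:coarse}
\E_\tau H(Y_\tau;1)\le\E_\tau H(X+Y_\tau;1)\le H(X;\rho)+o(n)=d\chi\ell n+o(n).
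\end{equation}
In the same way, uniformly over $r=2^{-j}$ with $j\ge0$,
\begin{align*}
\E_\tau G_{Y_\tau}(r|K)&\le H(X;\rho r|\rho K)-H(X;r|K)+o(n)\\
&=H(X;\rho r|r)-H(X;\rho K|K)+o(n).
\end{align*}
By Lemma~\ref{lem:uniform}, $H(X;\rho r|r)\le d\log(1/\rho)+C_0$, however small $r$ is. By \eqref{eq:dim}, $H(X;\rho K|K)=d\log(1/\rho)+o(n)$. Letting $j\to\infty$ with $n$ fixed, we conclude that
\begin{equation}\label{eq:total}
\E_\tau\Gamma(Y_\tau)=o(n).
\end{equation}

Now average Proposition~\ref{prop:sum} over $\tau$, insert \eqref{eq:exact}--\eqref{eq:total}, divide by $\ell n$ and let $n\to\infty$. The result is
\[
h_{RW}(\mu)\le d\chi+\frac{L\log(\ell+1)}{\ell}+\frac{L^\ell\log(m+1)}{\ell m}.
\]
Let first $m\to\infty$ and then $\ell\to\infty$.
\end{proof}

\section{Calculation of \texorpdfstring{$h_{RW}$}{the random walk entropy} for common fixed point systems}\label{sec:cfs}

\subsection{Block structure}
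We return to the system \eqref{eq:IFS}. Call $i$ the \emph{group} of the letter $(i,j)$. A \emph{block} of a word is a maximal run of consecutive letters of the same group. Write $u\sim v$ if $v$ is obtained from $u$ by permuting the letters within each block, and let $[u]$ be the class of $u$. Maps of the same group commute, so $u\sim v$ implies $f_u=f_v$.

\begin{lemma}\label{lem:free}
Let $\ulam\notin\mathbf{E}$ and $\ut\notin\mathbf{F}$, with $\mathbf{E}$ and $\mathbf{F}$ as in \eqref{eq:EF}. For $u,v\in\Sigma_n$, we have $f_u=f_v$ if and only if $u\sim v$.
\end{lemma}

\begin{proof}
Regard $\Delta_{u,v}=f_u(0)-f_v(0)$ as a linear form in the variables $t_i$ whose coefficients are integer polynomials in the variables $\lambda_{i,j}$. By \eqref{eq:EF}, it suffices to show that $\Delta_{u,v}$ is not identically zero when $u\not\sim v$. We use induction on $n$, the case $n=0$ being vacuous.

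Let $\alpha$ be the first letter of $u$, and let $i$ be its group. Write $u=au'$ and $v=bv'$, where $a$ and $b$ are the longest prefixes made of letters of group $i$. The word $b$ may be empty. If $\alpha$ occurs in $b$, then $u=\alpha\tilde u$ and $v\sim\alpha\tilde v$ with $\tilde u\not\sim\tilde v$, so $\Delta_{u,v}=\lambda_\alpha\Delta_{\tilde u,\tilde v}\not\equiv0$ by induction. Otherwise, set $\lambda_\alpha=0$ in
\[
\Delta_{u,v}=\lambda_a\,(f_{u'}(0)-t_i)-\lambda_b\,(f_{v'}(0)-t_i).
\]
The first term vanishes, and the monomial $\lambda_b$ is unaffected. The factor $f_{v'}(0)-t_i$ remains a non-zero polynomial, because at $\ulam=0$ it equals $-t_i$ if $v'$ is empty, and $t_k-t_i$ for some $k\ne i$ otherwise.
\end{proof}

\subsection{The value of the random walk entropy}

\begin{proposition}\label{prop:entropy}
If $\ulam\notin\mathbf{E}$ and $\ut\notin\mathbf{F}$, then $h_{RW}(\mu^{\bp}_{\ulam,\ut})=h_{\bp}+\Phi(\bp)$.
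\end{proposition}

\begin{proof}
Let $\omega_1\omega_2\dots$ be an infinite random word. By Lemma~\ref{lem:free}, for $u\in\Sigma_n$ the map $f_{\omega_1\dots\omega_n}$ equals $f_u$ with probability $p_u\cdot\#[u]$. Hence
\[
H_n=nh_{\bp}-\E\log\#[\omega_1\dots\omega_n].
\]
Let $\kappa_n$ be the length of the first block of $\omega_1\dots\omega_n$, and let $y_n$ be the number of times $\omega_1$ occurs in that block. The size of a class is a product of multinomial coefficients, one for each block, so deleting the first letter multiplies $\#[\omega_1\dots\omega_n]$ by $y_n/\kappa_n$. Therefore
\[
H_n-H_{n-1}=h_{\bp}+\E\log(y_n/\kappa_n).
\]
Since every $P_i<1$, the pair $(y_n,\kappa_n)$ is almost surely eventually constant, equal to $(y,\kappa)$ say, and $\kappa$ has an exponential tail. As $|\log(y_n/\kappa_n)|\le\log\kappa$, dominated convergence shows that $H_n-H_{n-1}$, and hence $H_n/n$, tends to $h_{\bp}+\E\log(y/\kappa)$. Finally,
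\[
\PP\big(\omega_1=(i,j),\ \kappa=k+1,\ y=q+1\big)=\binom kq p_{i,j}^{q+1}(P_i-p_{i,j})^{k-q}(1-P_i),
\]
so $\E\log(y/\kappa)=\Phi(\bp)$ by \eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mathbf{E}$ and $\mathbf{F}$ from \eqref{eq:EF}. They do not depend on $\bp$ and satisfy the required dimension bounds. Now insert Proposition~\ref{prop:entropy} into Theorem~\ref{thm:rw}.
\end{proof}

\section{Hausdorff dimension of the attractor}\label{sec:set}

Let $\mathcal{M}_n\subset\Sigma_n$ contain exactly one word from each class, and put $Z_n(s)=\sum_{u\in\mathcal{M}_n}\lambda_u^s$ for $s>0$.

\begin{lemma}\label{lem:series}
Equation \eqref{eq:s0} has a unique solution $s_0>0$, and $\sum_{n\geq0}Z_n(s)<\infty$ if and only if $s>s_0$.
\end{lemma}

\begin{proof}
Put $q_i=1-\prod_j(1-\lambda_{i,j}^s)$. The sum of $\lambda_u^s$ over the classes of non-empty words in the letters of group $i$ is $\prod_j(1-\lambda_{i,j}^s)^{-1}-1=q_i+q_i^2+\cdots$. Splitting words into blocks, we find
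\[
\sum_{n\ge0}Z_n(s)=\sum_{k\ge0}\ \sum_{\substack{i_1,\dots,i_k\\ i_r\ne i_{r+1}}}\ \prod_{r=1}^k(q_{i_r}+q_{i_r}^2+\cdots)=\sum_{n\ge0}(q_1+\dots+q_N)^n.
\]
The second equality comes from splitting the words over $\{1,\dots,N\}$ into maximal runs of equal symbols. As $s$ goes from $0$ to $\infty$, the sum $q_1+\dots+q_N$ decreases strictly and continuously from $N$ to $0$, and \eqref{eq:s0} says that it equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:set}]
Write $A=A_{\ulam,\ut}$. The sets $f_u(A)$, $u\in\mathcal{M}_n$, cover $A$, and $Z_n(s)\to0$ for $s>s_0$. Hence $\dim_HA\le\min\{1,s_0\}$.

Let $0<s<s_0$. The sequence $Z_n(s)$ is unbounded, since otherwise $Z_n(s_0)$ would decay exponentially, contrary to Lemma~\ref{lem:series}. Put $\alpha=(1,1)$ and $\beta=(2,1)$, and choose $n$ with $(\lambda_\alpha\lambda_\beta)^sZ_n(s)>1$. Then $\sum_{u\in\mathcal{M}_n}\lambda_{\alpha u\beta}^\sigma=1$ for some $\sigma>s$. Let $\nu$ be the self-similar measure of the IFS $\{f_{\alpha u\beta}\}_{u\in\mathcal{M}_n}$ with weights $\lambda_{\alpha u\beta}^\sigma$. It is supported on $A$.

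In a concatenation of words of the form $\alpha u\beta$, no block crosses a junction. So if two compositions of $k$ maps of this IFS coincide, then by Lemma~\ref{lem:free} their corresponding factors satisfy $f_{\alpha u\beta}=f_{\alpha v\beta}$. This forces $f_u=f_v$, and hence $u=v$. Consequently $h_{RW}(\nu)$ is the entropy of the weights, which is $\sigma$ times their Lyapunov exponent. Theorem~\ref{thm:rw} gives $\dim_HA\ge\dim_H(\nu)=\min\{1,\sigma\}\ge\min\{1,s\}$. Let $s\to s_0$.
\end{proof}

\end{document}
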